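\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calL}{\mathcal L}
\newcommand{\bff}{\mathbf f}
\newcommand{\wt}{\widetilde}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Almost isometric stability of complemented subspaces]{On almost isometric stability of complemented subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on $L_p$, $1\le p<\infty$, every projection of norm close to $1$ is close in norm to a contractive projection. It follows that for all $p$, even integers included, an almost isometric copy of a $(1+\e)$-complemented subspace of $L_p$ is complemented. We give examples showing that, for every $p\ne2$, this fails for a $13$-complemented subspace. When $p$ is an even integer, the uncomplemented copy can be taken isometric.
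\end{abstract}
\maketitle

\section{Introduction}

Whether a subspace of $L_p$ is complemented depends on how it is embedded. For every $p\neq2$ there are uncomplemented subspaces of $L_p$ which are isomorphic to complemented ones \cite{R70,BDGJN,B81}. Randrianantoanina \cite{Ra} proved that isometric copies behave better: if $p$ is not an even integer, then every isometric copy of a $K$-complemented subspace of $L_p$ is $K$-complemented. For $p=4,6,\dots$ she constructed a complemented subspace with an uncomplemented isometric copy. She left two questions open. Does stability under $(1+\e)$-isomorphisms hold for some class of complemented subspaces beyond the $1$-complemented ones? Can the constants of complementation in the examples be bounded independently of $p$?

In this paper we answer both questions. We prove that for every $1\le p<\infty$ and $\delta>0$ there is $\e>0$ such that every subspace of $L_p$ which is $(1+\e)$-isomorphic to a $(1+\e)$-complemented subspace is $(1+\delta)$-complemented (Corollary~\ref{stab}). So for small constants the theorem of \cite{Ra} extends to almost isometries, and the even integers are not exceptional. Some restriction on the constant is necessary. For every $p\ne2$ we construct a $13$-complemented subspace which has uncomplemented $(1+\e)$-isomorphic copies for all $\e>0$, and an uncomplemented isometric copy if $p$ is even (Theorem~\ref{ex}).

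The positive result comes from a structure theorem: a projection on $L_p$ of norm close to $1$ is close to a contractive projection (Theorem~\ref{main}). In particular its range is almost isometric to a space $L_p(\nu)$. This also settles, for separable spaces, the question studied by Alspach \cite{A86} of whether an $\calL_{p,\lambda}$ subspace of $L_p$, $1<p<\infty$, with $\lambda$ close to $1$ must be isomorphic to some $L_p(\nu)$ (Corollary~\ref{script}).

Almost isometric stability of $1$-complemented subspaces is due to Dor \cite{D75}, Schechtman \cite{Sch79} and Alspach \cite{A83}. Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{FLMT} proved that, for $p$ not even, an almost isometric embedding of a finite dimensional subspace of $L_p$ is close to an isometry, with a modulus depending on the dimension. The closest predecessors of Theorem~\ref{main} known to us are Zippin's work \cite{Z81} on projections of small norm on $\ell_1^n$, the theorems of Zippin and Dor on $\calL_{p,\lambda}$ subspaces of $\ell_p$ (see \cite{A86}), and Kitaev's theorem \cite{Ki} on finite dimensional approximate $C^*$-algebras. Like \cite{Ki}, our proof constructs approximate idempotents and repeatedly reduces errors so that they do not accumulate.

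All spaces are real, $L_p=L_p(\Omega,\lambda)$ with $\Omega=[0,1]$ and $\lambda$ the Lebesgue measure, and $\|\cdot\|$ is the norm of $L_p$ or the corresponding operator norm. We identify a bounded function with the operator of multiplication by it. For standard facts we refer to \cite{LT2}.

\section{Almost isometric stability when the constant of complementation is close to $1$}

We need two known theorems. The first describes contractive projections \cite{Dou,Ando,BL}.

\begin{thm}\label{contr}
Let $1\le p<\infty$, $p\ne2$, and let $E$ be a contractive projection on $L_p(\mu)$, where $\mu$ is any measure. The range of $E$ is isometric to a space $L_p(\nu)$. For every $u\neq0$ in the range there is a $\sigma$-algebra $\calA$ of subsets of $\supp u$ such that
$$E(fu)=\E(f)\,u\qquad\text{for } f\in L_p(|u|^p\mu),$$
where $\E$ is the conditional expectation given $\calA$ for the measure $|u|^p\mu$.
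\end{thm}

The second is the theorem of Dor, Schechtman and Alspach \cite{D75,Sch79,A83}.

\begin{thm}\label{DSA}
For $1\le p<\infty$ and $\delta>0$ there is $\e>0$ such that every subspace of $L_p$ which is $(1+\e)$-isomorphic to a space $L_p(\nu)$ is $(1+\delta)$-complemented.
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
For $1\le p<\infty$ and $\delta>0$ there is $\e>0$ such that for every projection $P$ on $L_p$ with $\|P\|\le1+\e$ there is a contractive projection $E$ on $L_p$ with $\|P-E\|\le\delta$.
\end{thm}

\begin{cor}\label{stab}
For $1\le p<\infty$ and $\delta>0$ there is $\e>0$ with the following property. If $X$ is $(1+\e)$-complemented in $L_p$, then $X$ is $(1+\delta)$-isomorphic to a space $L_p(\nu)$, and every $Y\subset L_p$ which is $(1+\e)$-isomorphic to $X$ is $(1+\delta)$-complemented in $L_p$.
\end{cor}

\begin{proof}
Let $P$ project onto $X$, let $E$ be given by Theorem~\ref{main}, and put $W=I+(P-E)(2E-I)$. Then $WE=PW$ and $\|W-I\|\le3\|P-E\|$. So $W$ is an almost isometry which maps the range of $E$ onto $X$. Now apply Theorems~\ref{contr} and~\ref{DSA}.
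\end{proof}

\begin{cor}\label{script}
For $1<p<\infty$ and $\delta>0$ there is $\e>0$ such that every $\calL_{p,1+\e}$ subspace $X$ of $L_p$ is $(1+\delta)$-isomorphic to a space $L_p(\nu)$.
\end{cor}

\begin{proof}
The space $X$ is a directed union of subspaces $(1+\e)$-isomorphic to spaces $\ell_p^k$. By Theorem~\ref{DSA} these are ranges of projections of norm close to $1$. A cluster point of these projections in the weak operator topology is a projection onto $X$, and Corollary~\ref{stab} applies.
\end{proof}

Theorem~\ref{main} is elementary for $p=2$, and the case $1<p<2$ follows from the case $p>2$ by taking adjoints. The next two sections prove it for $p=1$ and $p>2$.

\section{Almost contractive projections and multiplication operators}

In this section and the next, $P\ne0$ is a projection with range $X$ and $\|P\|=1+\e\le2$. We write $o(1)$ for a quantity which tends to $0$ with $\e$, uniformly in $P$ and in the functions and sets involved. For $m\in L_\infty$ put
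$$\|m\|_X=\sup\{\|mx\|:x\in X,\ \|x\|\le1\}.$$
This seminorm is monotone in $|m|$ and weak$^*$ lower semicontinuous.

We will often use ultraproducts \cite{H80}. Let $P_n$ be projections on spaces $L_p(\lambda_n)$, $p\ne2$, with ranges $X_n$ and $\|P_n\|\to1$. The ultraproduct of these spaces along a free ultrafilter is again an $L_p$-space, in which continuous positively homogeneous functions of finitely many elements are computed coordinatewise. The $P_n$ induce a contractive projection $\hat P$ onto the ultraproduct $\hat X$ of the $X_n$. For a unit vector $u\in\hat X$, let $\calA$ and $\E$ be given by Theorem~\ref{contr}, and put
$$[f]=(\E|f|^p)^{1/p}.$$
A uniformly bounded sequence of functions $m_n$ acts on $\supp u$ as multiplication by a bounded function $\hat m$. The map $(m_n)\mapsto\hat m$ is a positive unital algebra homomorphism. Hence it commutes with continuous functions, it sends indicators to indicators, and it sends $(1_{\{m_n>t\}})$ to a function which equals $1_{\{\hat m>t\}}$ wherever $\hat m\ne t$. Since $1_Au\in\hat X$ for $A\in\calA$, we have
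\begin{equation}\label{limit}
\lim\big\|(a_nP_nb_n-c_n)|_{X_n}\big\|=\sup_u\big\|\,[\hat a\,\E\hat b-\hat c]\,\big\|_\infty
\end{equation}
for uniformly bounded $a_n,b_n,c_n$. To prove that an estimate holds for small $\e$, we may take a sequence of counterexamples and check by \eqref{limit} that the estimate holds in the ultraproduct with room to spare. We call this \emph{passing to the limit}, and we usually omit the index $n$ and the hats.

Our first lemma says that a sum of arbitrarily many disjoint vectors close to $X$ is close to $X$. It is related to the positivity of the numerical index of real $L_r$ \cite{MMP}.

\begin{lem}\label{disj}
Let $1\le r<\infty$, $r\ne2$, and $\gamma>0$. There is $\beta>0$ with the following property. If $P$ is an operator on a space $L_r(\mu)$ with $\|P\|\le1+\beta$, and $u_k$ are disjointly supported with $\sum\|u_k\|^r\le1$ and $\sum\|(I-P)u_k\|^r\le\beta$, then $\|(I-P)\sum u_k\|\le\gamma$.
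\end{lem}

\begin{proof}
For $r=1$ use the triangle inequality. Let $r>1$. We may assume that the family is finite. Put $Jf=|f|^{r-1}\sgn f$ and $B=(1+\beta)I-P$, so that $\langle Bz,Jz\rangle\ge0$ for all $z$. Put $d_{jk}=\langle Bu_j,Ju_k\rangle$. By H\"older's inequality, $\sum d_{kk}\le\beta+\beta^{1/r}$.

Let $\xi$ take the value $2$ with probability $t$ and the value $-1$ otherwise. Its mean is $3t-1$, and the mean of $J\xi$ is $(2^{r-1}+1)t-1$. Since $r\ne2$, we can choose $t$ so that the product of these means is a negative number $-b$. Take $z=\sum\xi_ku_k$ with independent copies $\xi_k$ of $\xi$. Averaging $\langle Bz,Jz\rangle\ge0$ gives
$$b\sum_{j\ne k}d_{jk}\le2^r\sum_kd_{kk}.$$
So $u=\sum u_k$ satisfies $\langle Pu,Ju\rangle\ge\|u\|^r-C_r(\beta+\beta^{1/r})$. As $\|Pu\|\le(1+\beta)\|u\|$, the conclusion follows from uniform convexity.
\end{proof}

Our goal in this section is to show that, for bounded $m$, the operator $Pm$ acts on $X$ almost as a multiplication. For $p>2$ we first obtain this in a weighted $L_2$-norm and then transfer it to $L_p$.

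Let $p>2$ and $s=p/(p-2)$. For a finite family $\bff=(f_j)$ in $L_p$ put $|\bff|^2=\sum f_j^2$. The next lemma is Maurey's change of density argument \cite{Mau}, iterated as in \cite{JJ}. It uses Ky Fan's lemma: let $\Phi$ be a family of convex lower semicontinuous functions on a compact convex set, such that each member takes a value $\le0$ and each convex combination of members is dominated by a member. Then all members are $\le0$ at a common point.

\begin{lem}\label{weight}
Let $\rho$ assign to each finite family $\bff$ a function $\rho(\bff)\ge0$ so that
$$\rho(t\bff)=t^2\rho(\bff),\qquad\rho(\bff,\bff')\ge\rho(\bff)+\rho(\bff'),\qquad\|\rho(\bff)\|_{p/2}\le K\big\||\bff|^2\big\|_{p/2}.$$
For every $0\le g\in L_s$ there is $g'\ge0$ with $\|g'\|_s\le\|g\|_s$ and
$$\int\rho(\bff)g\le K\int|\bff|^2g'\qquad\text{for all }\bff.$$
If $g_0=g$, $g_{k+1}=g_k'$, $0<\theta<1$ and $w=\sum_{k\ge0}\theta^kg_k$, then $\int\rho(\bff)w\le K\theta^{-1}\int|\bff|^2w$.
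\end{lem}

\begin{proof}
Apply Ky Fan's lemma to the functions $g'\mapsto\int\rho(\bff)g-K\int|\bff|^2g'$ on the weakly compact set $\{g'\ge0:\|g'\|_s\le\|g\|_s\}$. The last assertion follows by summation.
\end{proof}

By the Marcinkiewicz--Zygmund theorem, $\rho(\bff)=|P\bff|^2$ satisfies the hypotheses with $K=\|P\|^2$.

For $0<F\in L_p$ and $2\le r\le p$ put
$$\|f\|_{r,F}=\Big(\int|f|^rF^{p-r}\Big)^{1/r},$$
and use the same symbol for the corresponding norm of an operator on $L_p$. This is the norm of $f/F$ in $L_r(F^p\lambda)$, and $\|f\|_{p,F}=\|f\|$. By the Riesz--Thorin theorem, for $2<r<p$ there is $0<\vartheta<1$ with
\begin{equation}\label{RT}
\|A\|_{r,F}\le\|A\|_{2,F}^{\vartheta}\,\|A\|^{1-\vartheta}.
\end{equation}

\begin{lem}\label{transfer}
Let $p>2$ and $\gamma>0$. There is $\tau>0$ with the following property. Let $S=(aPb-c)P$, where $|a|,|b|,|c|\le1$. If $\|P\|\le1+\tau$, and $\|P\|_{2,G}\le4$ and $\|S\|_{2,G}\le\tau$ for some $0<G\in L_p$, then $\|Sx\|\le\gamma\|x\|$ for all $x\in X$.
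\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\tau\to0$ and unit vectors $x\in X$ such that $\|Sx\|>\gamma$. All limits below refer to this sequence.

\emph{Step 1: a weight adapted to $x$.} Apply Lemma~\ref{weight} with
$$\rho(\bff)=|P\bff|^2,\quad K=(1+\tau)^2,\quad g=\Big(\frac{|x|+\tau}{1+\tau}\Big)^{p-2},\quad\theta=1-\sqrt\tau,$$
and define $F$ by $F^{p-2}=(1-\theta)w$. Then $\|F\|\le1$ and $\|P\|_{2,F}\to1$. Since $Px=x$, we have $\int x^2g_k\ge K^{-k}\int x^2g$, and therefore
$$\int x^2F^{p-2}\ge\frac{1-\theta}{1-\theta/K}\,(1+\tau)^{2-p}\to1.$$
In the ultraproduct, the equality case of H\"older's inequality gives $\hat F=|\hat x|$, and Theorem~\ref{contr} gives $|\widehat{Sx}|\le2|\hat x|$. Fix $r\in(2,p)$. As $\|x\|_{r,F}\le1$,
$$\gamma^p\le\lim\|Sx\|^p\le2^{p-r}\lim\|Sx\|_{r,F}^r\le2^{p-r}\lim\|S\|_{r,F}^r.$$
We will reach a contradiction by showing that $\|S\|_{r,F}\to0$.

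From now on we drop $r$ from the notation, put $H=\sqrt{FG}$, and write $A\approx B$ if $\|A-B\|_F\to0$. By \eqref{RT}, $\|P\|_F\to1$, $\|P\|_G\le4$ and $\|S\|_G\to0$. Define $\ell$ by $e^{r\ell}=(G/F)^{p-r}$, so that $\|f\|_G=\|e^\ell f\|_F$ and $\|f\|_H=\|e^{\ell/2}f\|_F$. Choose integers $L\to\infty$ with $e^{2L}\|S\|_G\to0$. Let $\psi(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\psi(t)=0$ otherwise, and put
$$\psi_k=\psi\big(\lfloor\ell\rfloor/L-k\big),\qquad\wt A=\sum_{k\in\mathbb Z}\psi_kA\psi_k.$$
Then $\sum\psi_k^2=1$, and the $\psi_k$ with $k$ of a given parity are disjointly supported. Hence, in each of our norms and for each $i$,
\begin{equation}\label{band}
\Big\|\sum_k\psi_{k+i}A_k\psi_k\Big\|\le2\sup_k\|A_k\|.
\end{equation}

\emph{Step 2: $\sup_k\|P\psi_k-\psi_kP\|_F\to0$.} Take any sequence of indices $k$, and let $h$ be $\lfloor\ell\rfloor/L-k$ truncated to $[-1,1]$. For fixed $-1<t<t'<1$, the bound $\|P\|_G\le4$ gives
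$$\|1_{\{h>t'\}}P1_{\{h<t\}}\|_F\le4e^{1-L(t'-t)}\to0.$$
Pass to the ultraproduct of the spaces $L_r(F^{p-r}\lambda)$. For every $u$ we get $\E1_{\{\hat h>t'\}}\cdot\E1_{\{\hat h<t\}}=0$ whenever $t<t'$, so $\hat h$ is $\calA$-measurable. Since $\psi_k=\psi(h)$, formula \eqref{limit} yields $(I-P)\psi_kP\approx0$. The same argument for the adjoint of $P$ yields $P\psi_k(I-P)\approx0$, and Step 2 follows.

If $A$ and $B$ are among the operators $P$ and $aPb-c$, then Step 2 and \eqref{band} give
\begin{equation}\label{mult}
\wt A\wt B=\sum_{|j-k|\le1}\psi_jA\psi_j\psi_kB\psi_k\approx\sum_{|j-k|\le1}\psi_j^2\psi_kAB\psi_k=\wt{AB}.
\end{equation}

\emph{Step 3: $P\approx\wt P$.} Let $\|f\|_F\le1$ and $u_k=\frac12\psi_kP\psi_kf$. By Step 2, $\|(I-P)u_k\|_F$ is at most $\|\psi_kf\|_F$ times a factor which tends to $0$ uniformly in $k$ and $f$. Lemma~\ref{disj}, applied to even and odd $k$ separately, gives $P\wt P\approx\wt P$. The same argument for adjoints gives $\wt PP\approx\wt P$, and $\wt P^2\approx\wt P$ by \eqref{mult}. Therefore $D=P-\wt P$ satisfies $D^2\approx D$.

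Next we show that $\|D\|_H\to0$. Let $\chi_i$ be the indicator of $\{\lfloor\ell\rfloor=i\}$. We have $\|\chi_iP\chi_j\|_F\le\min(2,4e^{j-i+1})$, and so $\|\chi_iP\chi_j\|_H\le Ce^{-|i-j|/2}$. Moreover $\chi_iD\chi_j=\kappa_{ij}\chi_iP\chi_j$, where
$$\kappa_{ij}=\tfrac12\sum_k\big(\psi(i/L-k)-\psi(j/L-k)\big)^2\le C(i-j)^2/L^2.$$
Summing over the diagonals $i-j=\text{const}$, we obtain $\|D\|_H\le C/L^2\to0$.

Now iterate the map $D\mapsto D'=3D^2-2D^3$. With $R=D^2-D$ we have
$$D'-D=(I-2D)R,\qquad D'^2-D'=R^2(4R-3I).$$
So, far enough along our sequence, the iterates converge in $\|\cdot\|_F$ to an operator at distance $O(\|R\|_F)$ from $D$. In $\|\cdot\|_H$ they converge to $0$. Both kinds of convergence imply convergence in measure on each $f\in L_p$, so the first limit is $0$ too. Hence $D\approx0$.

By Step 3 and \eqref{mult}, $S\approx(a\wt Pb-c)\wt P\approx\wt S$. On the support of $\psi_k$ the function $\ell$ varies by at most $2L$, so $\|\wt S\|_F\le2e^{2L}\|S\|_G\to0$.
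\end{proof}

The following proposition contains all that we need from the weights.

\begin{prop}\label{symbol}
Let $p=1$ or $p>2$.
\begin{enumerate}
\item[(a)] For every $m$ with $|m|\le1$ there is $m^\sharp$ with $|m^\sharp|\le1$ and $\|P(mx)-m^\sharp x\|\le o(1)\|x\|$ for all $x\in X$.
\item[(b)] For every $\gamma>0$ there is $C\ge1$ such that the following holds for small $\e$. For each unit vector $x_0\in X$ there is a measure $\mu\ge|x_0|^p\lambda$, equivalent to $\lambda$ and with $\mu(\Omega)\le C$, such that every measurable set $U$ is contained in a set $U^+$ with
$$\mu(U^+)\le C\mu(U),\qquad\|1_UP(1_{\Omega\setminus U^+}x)\|\le\gamma\|x\|\quad(x\in X).$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $p=1$ and let $Q=|P|$ be the modulus of $P$, so that $\|Q\|=\|P\|$. Put $m^\sharp=Q^*m/\|P\|$ and pass to the limit. For bounded $f\ge0$ we have $\hat Q(f|u|)\ge|\hat P(fu)|=\E(f)|u|$, and equality holds because $\hat Q$ is a contraction. Hence $\int m^\sharp f|u|=\int m\,\E(f)|u|$ for all such $f$. So $m^\sharp=\E m$ in the limit, which proves (a).

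For (b), put $F=\sum_{k\ge0}4^{-k}Q^k(|x_0|+1)$, $\mu=F\lambda$ and $V=\{Q^*1_U>\gamma\}$. Then $\mu(\Omega)\le4$ and $QF\le4F$, so $\mu(V)\le4\mu(U)/\gamma$. The set $U^+=U\cup V$ works.

Now let $p>2$. For $x,y\in X$,
\begin{equation}\label{two}
\int\min_{|t|\le1}\big(|P(mx)-tx|^p+|P(my)-ty|^p\big)\le o(1)\,(\|x\|^p+\|y\|^p),
\end{equation}
where the minimum is taken pointwise. Indeed, in the limit we may choose $u\in\hat X$ whose support contains those of $x$ and $y$. Then $x/u$ and $y/u$ are $\calA$-measurable, and the integrand vanishes for $t=\E m$.

Given $\bff$, put $x_j=Pf_j$ and $\rho_0(\bff)=\min_{|t|\le1}\sum_j(P(mx_j)-tx_j)^2$. Apply \eqref{two} to $x=\sum\zeta_jx_j$ and $y=\sum\zeta_j'x_j$, with independent standard Gaussian coefficients, and average. At each point of $\Omega$ the vectors $(P(mx_j)-tx_j)_j$, $t\in\mathbb R$, lie in a plane, on which $(\zeta,\zeta')$ acts as a $2\times2$ Gaussian matrix. The least singular value of this matrix has positive $p$-th moment, so the mean of the integrand is at least $c_p\rho_0(\bff)^{p/2}$. Therefore
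$$\|\rho_0(\bff)\|_{p/2}\le\beta^2\big\||\bff|^2\big\|_{p/2}\qquad\text{with }0<\beta=o(1).$$
Apply Lemma~\ref{weight} with $\rho=|P\bff|^2+\beta^{-2}\rho_0$, $K=5$, $g=1$ and $\theta=\frac12$, and write $w=G^{p-2}$. Then $\|P\|_{2,G}\le4$, and for each $\bff$ there is a function $h$ with $|h|\le1$ and
$$\sum_j\|(Pm-h)Pf_j\|_{2,G}^2\le10\beta^2\sum_j\|f_j\|_{2,G}^2.$$
By Ky Fan's lemma on the unit ball of $L_\infty$, one function $h=m^\sharp$ works for all $\bff$. So $\|(Pm-m^\sharp)P\|_{2,G}\le4\beta$, and (a) follows from Lemma~\ref{transfer}.

For (b), apply Lemma~\ref{weight} with $\rho=|P\bff|^2$, $K=4$, $g=(|x_0|+1)^{p-2}$ and $\theta=\frac12$. Write $w=G^{p-2}$ and $\mu=w^s\lambda$. Then $\|P\|_{2,G}\le4$, $\mu\ge|x_0|^p\lambda$, and $\mu(\Omega)$ is bounded in terms of $p$. Given $U$, the first part of Lemma~\ref{weight} provides $g'$ with $\|g'\|_s^s\le\mu(U)$ and $\int_U(Pf)^2w\le4\int f^2g'$ for all $f$. Let $\tau$ be given by Lemma~\ref{transfer}, and put $V=\{g'>(\tau/8)^2w\}$ and $U^+=U\cup V$. Then $\mu(V)\le(8/\tau)^{2s}\mu(U)$ and $\|1_UP1_{\Omega\setminus U^+}P\|_{2,G}\le\tau$, so Lemma~\ref{transfer} applies.
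\end{proof}

\section{Construction of the contractive projection}

Let $p=1$ or $p>2$. Call a set $B$ \emph{$\gamma$-pure} if
$$\|(I-P)1_Bx\|\le\gamma\|x\|\qquad\text{for all }x\in X.$$
We will show that there are many pure sets, arrange them into a $\sigma$-algebra, and prove that $P$ is close to a weighted conditional expectation for this $\sigma$-algebra.

Two facts about the limit will be used repeatedly. First, $m^\sharp=\E m$. Second, since $|1_B-\E1_B|\ge\operatorname{dist}(\E1_B,\{0,1\})$,
\begin{equation}\label{round}
[1_B-e_B]\le2[1_B-\E1_B],\qquad\text{where }e_B=1_{\{\E1_B>1/2\}}.
\end{equation}

\begin{lem}\label{pure}
Let $0<\gamma<1$ and let $\e$ be small enough. For every unit vector $x_0\in X$ and every measurable set $A$ there is a $\gamma$-pure set $B$ with
$$\|1_{A\triangle B}\,x_0\|\le3\|(I-P)1_Ax_0\|+\gamma.$$
\end{lem}

\begin{proof}
Put $\eta=\gamma/100$. Take $C$, $\mu$ and the sets $U^+$ from Proposition~\ref{symbol}(b), applied with $\eta^{p+1}$ in place of $\gamma$. By \eqref{limit}, in the limit $[1_U]\,[1_{\Omega\setminus U^+}]^p\le\eta^{p+1}$. So at almost every point
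\begin{equation}\label{alt}
[1_U]\le\eta\qquad\text{or}\qquad[1_{\Omega\setminus U^+}]\le\eta.
\end{equation}
Fix $\kappa>0$ so small that $\theta=6C\kappa$ satisfies $C\theta\le\frac12$ and $2C^2\theta\le\eta^p$. Call a pair $(B,U)$ \emph{settled} if
$$\|(1_B-1_B^\sharp)1_{\Omega\setminus U}\|_X\le2\eta.$$
For $t\in[\frac13,\frac23]$ put
$$B'=\{1_B^\sharp>t\},\qquad U'=U^+\cap\{|1_B^\sharp-t|\le\kappa\}.$$
Note that
\begin{equation}\label{move}
1_{B\triangle B'}\le3|1_B-1_B^\sharp|.
\end{equation}
The following two claims hold for small $\e$, uniformly in all the data.

\emph{Claim 1. If $(B,U)$ is settled, then so is $(B',U')$.}

Pass to the limit. On the set $\{\E1_B\ne t\}\in\calA$, the function $1_{B'}$ is $\calA$-measurable, so $1_{B'}-\E1_{B'}=0$ there. On the set $\{\E1_B=t\}$ we have $|1_B-\E1_B|\ge\frac13$. So there $[1_{\Omega\setminus U}]\le6\eta$, hence $[1_U]>\eta$, and hence $[1_{\Omega\setminus U^+}]\le\eta$ by \eqref{alt}. On this set $U'$ agrees with $U^+$. In both cases $[(1_{B'}-\E1_{B'})1_{\Omega\setminus U'}]\le\eta$, which proves the claim.

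\emph{Claim 2. Let $(B,U)$ and $(B'',U'')$ be settled, and let $W\supset U''$. Then}
$$\|1_{B'\triangle B''}1_{\Omega\setminus W}\|_X\le13\eta\quad\Longrightarrow\quad\|1_{B\triangle B''}1_{\Omega\setminus(U\cup W)^+}\|_X\le13\eta.$$

Pass to the limit. By \eqref{alt} it suffices to consider the points where $[1_{U\cup W}]\le\eta$. At these points $[1_B-\E1_B]\le3\eta$ and $[1_{B''}-\E1_{B''}]\le3\eta$. Also $[1_{B\triangle B'}]\le9\eta$ by \eqref{move}, and $[1_{B'\triangle B''}]\le14\eta$. By \eqref{round}, $|e_B-e_{B''}|\le35\eta<1$. So $e_B=e_{B''}$, and \eqref{round} now gives $[1_{B\triangle B''}]\le12\eta$. This proves the claim.

Start with the settled pair $(B_0,U_0)=(A,\Omega)$ and put $(B_{k+1},U_{k+1})=(B_k',U_k')$. By averaging over $t$, we can choose $t$ at each step so that $\mu(U_{k+1})\le6\kappa\mu(U_k^+)\le\theta\mu(U_k)$. All these pairs are settled by Claim 1. For $k<l$ define
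$$W_{l,l}=U_l,\qquad W_{k,l}=(U_k\cup W_{k+1,l})^+.$$
Then $\mu(W_{k,l})\le\sum_{j\ge k}C^{j-k+1}\mu(U_j)\le2C^2\theta^k$. Claim 2 and downward induction on $k$ give $\|1_{B_k\triangle B_l}1_{\Omega\setminus W_{k,l}}\|_X\le13\eta$. So for every unit vector $x\in X$ and all $l\ge k$,
$$\|(1_{B_k}-1_{B_l})x\|\le13\eta+\omega_k(x),\qquad\omega_k(x)=\sup\{\|1_Wx\|:\mu(W)\le2C^2\theta^k\}.$$
Let $h$ be a weak$^*$ cluster point of $(1_{B_l})$ and let $B=\{h>\frac12\}$. Since $1_{B\triangle B_k}\le2|h-1_{B_k}|$,
\begin{equation}\label{close}
\|1_{B\triangle B_k}\,x\|\le26\eta+2\omega_k(x).
\end{equation}
As $(B_k,U_k)$ is settled, $\|(I-P)1_{B_k}x\|\le2\eta+2\omega_k(x)+o(1)$. Since $\omega_k(x)\to0$ as $k\to\infty$ and $\|I-P\|\le3$, we get $\|(I-P)1_Bx\|\le80\eta+o(1)$. So $B$ is $\gamma$-pure.

Finally, $\omega_1(x_0)\le\eta$ because $\mu\ge|x_0|^p\lambda$. By \eqref{move}, $\|1_{A\triangle B_1}x_0\|\le3\|(I-P)1_Ax_0\|+o(1)$. Together with \eqref{close} for $k=1$ this gives the required estimate.
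\end{proof}

The pure sets form an algebra only up to small errors, and we now remove these errors. We use two Fourier computations from the theory of Boolean functions: the linearity test, and Kalai's not-all-equal test \cite{Ka} (see \cite{OD} for both).

\begin{lem}\label{sigma}
There is an absolute constant $C_0$ such that the following holds if $\gamma>0$ is small and $\e$ is small enough depending on $\gamma$. There is a $\sigma$-algebra $\calB$ on $\Omega$ all of whose members are $C_0\gamma$-pure, and for every $\gamma$-pure set $A$ there is $B\in\calB$ with $\|1_{A\triangle B}\|_X\le C_0\gamma$.
\end{lem}

\begin{proof}
Put $d(A,B)=\|1_{A\triangle B}\|_X$. For $\gamma$-pure sets $A$ and $B$ we claim that
\begin{enumerate}
\item[(i)] either $d(A,B)\le5\gamma$ or $d(A,B)\ge\frac12$;
\item[(ii)] the set $D=\{1_{A\cap B}^\sharp>\frac12\}$ is $\gamma$-pure and $d(D,A\cap B)\le5\gamma$.
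\end{enumerate}
Indeed, in the limit $[1_A-e_A]\le2\gamma$ and $[1_B-e_B]\le2\gamma$ by \eqref{round}. If $[1_{A\triangle B}]\le\frac12$, then $e_A=e_B$ and $[1_{A\triangle B}]\le4\gamma$, which gives (i). Also $[1_{A\cap B}-e_Ae_B]\le4\gamma$, so $1_D=e_Ae_B$, which gives (ii).

By (i), $d\le5\gamma$ is an equivalence relation on the $\gamma$-pure sets. Complements of $\gamma$-pure sets are $\gamma$-pure, and (ii) defines the meet of two classes. These operations are well defined and make the set of classes a Boolean algebra $\mathfrak B$. This is because each axiom involves a bounded number of operations, so that its two sides are at distance $O(\gamma)$ and are equivalent by (i). Choose a set $B_c$ in each class $c$, and put $s_c=1-2\cdot1_{B_c}$.

Let $\mathfrak F\subset\mathfrak B$ be a finite subalgebra, and identify its elements with sets of atoms. At each point of $\Omega$ expand $c\mapsto s_c$ in Walsh functions:
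$$s_c=\sum_{T\in\mathfrak F}\sigma_T\,(-1)^{|T\cap c|},\qquad\sum_T\sigma_T^2=1.$$
Averaging the estimate $\|s_{c'}s_{c'\triangle c}-s_c\|_X=O(\gamma)$ over $c'\in\mathfrak F$, we get
\begin{equation}\label{lin}
\Big\|\sum_T\sigma_T^2(-1)^{|T\cap c|}-s_c\Big\|_X=O(\gamma).
\end{equation}
Next choose $c_1,c_2,c_3\in\mathfrak F$ at random, by letting each atom independently belong to a uniformly chosen nonempty proper subfamily of the three. Their meet is $0$ and their join is $1$. Hence the function $1+s_{c_1}s_{c_2}+s_{c_2}s_{c_3}+s_{c_1}s_{c_3}$, which is $4$ times the indicator of $\{s_{c_1}=s_{c_2}=s_{c_3}\}$, has seminorm $O(\gamma)$. Its mean is
$$\sum_T\big(1+3(-\tfrac13)^{|T|}\big)\sigma_T^2\ge\tfrac89\sum_{|T|\ne1}\sigma_T^2.$$
So $\|\sum_{|T|\ne1}\sigma_T^2\|_X=O(\gamma)$. Together with \eqref{lin}, this shows that the functions $k_c^{\mathfrak F}=\sum_{a\in c}\sigma_{\{a\}}^2$ satisfy $\|k^{\mathfrak F}_c-1_{B_c}\|_X=O(\gamma)$.

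Take weak$^*$ limits along an ultrafilter refining the inclusion order of the finite subalgebras. We obtain a finitely additive map $c\mapsto k_c$ on $\mathfrak B$ with
$$0\le k_c\le1,\qquad\|k_c-1_{B_c}\|_X=O(\gamma).$$
In particular $\|1-(k_1-2k_c)^2\|_X=O(\gamma)$. The mean of $(k_1-2k_c)^2$ over $c\in\mathfrak F$ is $\sum_ak_a^2\le\max_ak_a$, where $a$ runs over the atoms of $\mathfrak F$. So the set $\Omega_{\mathfrak F}=\{\max_ak_a\ge\frac23\}$ satisfies $d(\Omega_{\mathfrak F},\Omega)=O(\gamma)$. These sets decrease as $\mathfrak F$ grows, and hence their essential infimum $\Omega_0$ also satisfies $d(\Omega_0,\Omega)=O(\gamma)$.

Put $A_c=\Omega_0\cap\{k_c>\frac12\}$. At almost every point of $\Omega_0$, exactly one atom $a$ of $\mathfrak F$ has $k_a\ge\frac23$, and the other atoms contribute at most $\frac13$ in total. So $c\mapsto A_c$ is a Boolean homomorphism into the measure algebra of $\Omega_0$. Also $d(A_c,B_c)=O(\gamma)$.

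Let $\calB$ be the $\sigma$-algebra on $\Omega$ generated by the sets $A_c$. Each member of $\calB$ is a limit in measure of sets of the form $A_c$ or $A_c\cup(\Omega\setminus\Omega_0)$, and is therefore $O(\gamma)$-pure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a sequence of projections $P$ with $\e\to0$. It suffices to find contractive projections $E$ with $\|P-E\|\to0$ along an ultrafilter. Let $\gamma\to0$ so slowly that Lemmas~\ref{pure} and~\ref{sigma} apply, and let $\calB$ be given by Lemma~\ref{sigma}. Put $\gamma'=C_0\gamma$ and $\beta=(4\gamma'+\e)^{1/2}$.

\emph{Step 1: the range of $E$.} Choose a maximal family of pairs $(B_\alpha,x_\alpha)$, where the $B_\alpha\in\calB$ are disjoint and have positive measure, $x_\alpha\in X$, and
$$1_Bx_\alpha\ne0,\qquad\|(I-P)1_Bx_\alpha\|\le\beta\|1_Bx_\alpha\|$$
for all $B\in\calB$ of positive measure contained in $B_\alpha$. The family is countable. Put $v=\sum c_\alpha1_{B_\alpha}x_\alpha$, where $c_\alpha>0$ are small enough for the series to converge, and let
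$$Z=\{bv\in L_p:b\text{ is $\calB$-measurable}\}.$$
Conditional expectation given $\calB$ for the measure $|v|^p\lambda$ defines a contractive projection $E_0f=\E(f/v\,|\,\calB)\,v$ onto $Z$. Lemma~\ref{disj}, applied to simple functions, shows that $\|(I-P)|_Z\|\to0$. So $\hat Z\subset\hat X$ in the ultraproduct.

Let $B_\infty=\Omega\setminus\bigcup B_\alpha$. We claim that $\|1_{B_\infty}\|_X\le\beta$. Let $x\in X$ be a unit vector. Take a maximal family of disjoint sets $D_i\in\calB$ in $B_\infty$ for which $y_i=(I-P)1_{D_i}x$ satisfies $\|y_i\|>\beta\|1_{D_i}x\|$. Then $x$ vanishes on $B_\infty\setminus\bigcup D_i$, since otherwise we could add a pair to our first family. So $\beta^p\|1_{B_\infty}x\|^p\le\sum\|y_i\|^p$.

By purity, $\|\sum\pm y_i\|\le2\gamma'$ for all signs. If $p>2$, this gives $\sum\|y_i\|^p\le(2\gamma')^p$. If $p=1$, averaging $(\sum\pm1_{D_i})(\sum\pm y_i)$ over the signs gives $\sum\|1_{D_i}y_i\|\le2\gamma'$. In this case also
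$$\|1_{\Omega\setminus D_i}y_i\|=\|P1_{D_i}x\|-\|1_{D_i}(x-y_i)\|\le\e\|1_{D_i}x\|+\|1_{D_i}y_i\|.$$
In both cases $\sum\|y_i\|^p\le\beta^{2p}$, and the claim follows.

\emph{Step 2: $\hat X=\hat Z$.} Given unit vectors $x\in X$, choose $z\in Z$ with
$$\|1_Bz\|=\|1_{B\setminus B_\infty}x\|\qquad\text{for all }B\in\calB.$$
Both $\hat x$ and $\hat z$ lie in $\hat X$. Choose a unit vector $u\in\hat X$ whose support contains their supports. Then $\hat x=au$ and $\hat z=bu$ with $\calA$-measurable $a$ and $b$.

Every $A\in\calA$ is induced on $\supp u$ by a sequence of sets $B_n\in\calB_n$. To see this, represent $u$ by unit vectors $u_n\in X_n$ and $1_Au$ by vectors $y_n$. The sets $A_n=\{|y_n|>|u_n|/2\}$ induce $A$, and $\|(I-P_n)1_{A_n}u_n\|\to0$. By Lemmas~\ref{pure} and~\ref{sigma} there are $B_n\in\calB_n$ with $\|1_{A_n\triangle B_n}u_n\|\to0$.

It follows that $\|1_A\hat x\|=\|1_A\hat z\|$ for all $A\in\calA$, so $|a|=|b|$. If the sets $B_n\in\calB_n$ induce $\{a=b\}$, then $\hat x$ is represented by the vectors $(2\cdot1_{B_n}-1)z_n\in Z_n$. So $\hat x\in\hat Z$.

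If $p>2$, the ultraproduct is smooth, so a subspace is the range of at most one contractive projection. Hence $\hat P=\hat E_0$, that is, $\|P-E_0\|\to0$. This finishes the proof for $p>2$.

\emph{Step 3: the case $p=1$.} By Step 2, the contraction $R=E_0P/\|P\|$ into $Z$ satisfies $\|R-P\|\to0$ and $\|(R-I)|_Z\|\le\beta'$, where $0<\beta'\to0$. After a change of density and sign we may assume that $v=1_{\Omega_1}$. Let $\nu$ be the new measure, and let $\E$ now denote conditional expectation given $\calB$ on $\Omega_1$.

Let $\pi_k$ be increasing finite partitions of $\Omega_1$ which generate the trace of $\calB$, and let $\E_k$ be the corresponding conditional expectations. Put $d_k=\sum_{B\in\pi_k}1_BR^*1_B$. Then $|d_k|\le1$, and $\int_B(1-d_k)\le\beta'\nu(B)$ for $B\in\pi_k$. If $f\ge0$ is supported in $B\in\pi_k$, then
$$\|\E_k(Rf-f)\|\le\Big(\int f-\int_BRf\Big)+\int_{\Omega\setminus B}|Rf|\le2\int f(1-d_k).$$
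So $\|\E_k(Rf-f)\|\le2\int|f|(1-d_k)$ for all $f$ supported in $\Omega_1$. A weak$^*$ cluster point $d$ of $(d_k)$ therefore satisfies $\E(1-d)\le\beta'$, and for such $f$
$$\|Rf-E_0f\|\le2\int|f|(1-d).$$
Put $\Omega_2=\Omega_1\cap\{1-d\le\sqrt{\beta'}\}$, so that $\E1_{\Omega_2}\ge1-\sqrt{\beta'}$. The map $jz=z1_{\Omega_2}/\E1_{\Omega_2}$ is an isometry on $Z$, with $E_0jz=z$ and $\|jz-z\|\le2\sqrt{\beta'}\|z\|$. Hence
$$E=j\,(E_01_{\Omega_2}+R1_{\Omega\setminus\Omega_2})$$
is a contractive projection onto $jZ$, and $\|E-R\|\le4\sqrt{\beta'}\to0$.
\end{proof}

\section{Example}

We now show that Corollary~\ref{stab} cannot be extended to all complemented subspaces for any $p\ne2$.

\begin{thm}\label{ex}
Let $1\le p<\infty$, $p\ne2$. There is a $13$-complemented subspace $X\subset L_p$, isomorphic to $L_p$, such that for every $\e>0$ some uncomplemented subspace $Y\subset L_p$ is $(1+\e)$-isomorphic to $X$. If $p$ is an even integer, then $Y$ can be chosen isometric to $X$.
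\end{thm}

The construction starts from two operators $N$ and $N'$ which produce almost the same norms, although $N$ is far from factoring through $N'$. For $p>2$ they come from Rosenthal's three-valued random variables \cite{R70}. For $p<2$ they come from almost Euclidean subspaces of $\ell_p^M$, which were used for a similar purpose in \cite{BDGJN}. Let $q$ be the conjugate exponent of $p$.

\begin{lem}\label{gadget}
Let $p\ne2$ and $0<\eta<1$. There are operators $N,N'$ on $L_p$, and vectors $u_1,\dots,u_n\in L_p$ and $\phi_1,\dots,\phi_n\in L_q$ of norm at most $1$, such that
\begin{enumerate}
\item[(a)] $\|N\|\le1+\eta$ and $\big|\|Nf\|-\|N'f\|\big|\le\eta\|f\|$ for all $f$;
\item[(b)] $\langle Nu_j,\phi_j\rangle\ge\frac34$ for all $j$;
\item[(c)] $\big|\frac1n\sum_j\langle AN'u_j,\phi_j\rangle\big|\le\eta\|A\|$ for every operator $A$ on $L_p$.
\end{enumerate}
If $p$ is an even integer, we can also arrange that $\|Nf\|=\|N'f\|$ for all $f$.
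\end{lem}

\begin{proof}
Let $(e_i)$ be disjointly supported unit vectors in $L_p$.

\emph{The case $p>2$.} Let $y_j$ be independent symmetric random variables with $|y_j|=t^{-1/p}$ on a set of measure $t$ and $y_j=0$ elsewhere. We claim that, as $t\to0$,
\begin{equation}\label{poisson}
\Big\|\sum a_jy_j\Big\|-\|a\|_p\to0\qquad\text{uniformly for }\|a\|_2\le1.
\end{equation}
This is clear for sequences with at most $M$ nonzero terms, for each fixed $M$. If $a''$ is obtained from $a$ by deleting the $M$ largest terms, then $\|a''\|_p\le M^{1/p-1/2}$. Rosenthal's inequality \cite[Theorem~3]{R70} gives $\|\sum a_j''y_j\|\le C_p(\|a''\|_p+t^{1/2-1/p})$, and \eqref{poisson} follows.

Let $u_j$ be the Rademacher functions and $a_j=\langle f,u_j\rangle$, so that $\|a\|_2\le\|f\|$. Put
$$Nf=\sum_{j\le n}a_jy_j,\qquad N'f=\sum_{j\le n}a_je_j,\qquad\phi_j=|y_j|^{p-2}y_j.$$
Then (b) holds, and by \eqref{poisson} so does (a) if $t$ is small, whatever $n$ is. The $\phi_j$ are orthogonal and $q<2$. Averaging $\langle A\sum\pm e_j,\sum\pm\phi_j\rangle$ over the signs, we get
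$$\Big|\sum_j\langle Ae_j,\phi_j\rangle\Big|\le\|A\|\,n^{1/p}\,n^{1/2}\|\phi_1\|_2.$$
So (c) holds if $n$ is large.

\emph{The case of even $p$.} Consider the functions $a\mapsto\|\sum a_j\xi_j\|^p$ on finitely supported sequences, where $(\xi_j)$ is any sequence of independent, identically distributed, bounded symmetric random variables. Each is a linear combination of the monomial symmetric functions of degree $p$, so they span a finite dimensional space. Choose a basis of this space given by sequences $\xi^{(1)},\dots,\xi^{(d)}$. By \eqref{poisson}, the function $\|a\|_p^p$ also belongs to the space, and
$$\Big\|\sum a_jy_j\Big\|^p-\|a\|_p^p=\sum_{i=1}^d\beta_i(t)\Big\|\sum_ja_j\xi^{(i)}_j\Big\|^p,\qquad\text{where }\beta_i(t)\to0\text{ as }t\to0.$$
By Khintchine's inequality, the operators $M_if=|\beta_i(t)|^{1/p}\sum_{j\le n}a_j\xi_j^{(i)}$ tend to $0$ in norm as $t\to0$, uniformly in $n$. Append to $N$ those $M_i$ with $\beta_i(t)<0$, and to $N'$ those with $\beta_i(t)>0$, as extra coordinates of an $\ell_p$-sum of copies of $L_p$. Identify this sum with $L_p$, keeping the $\phi_j$ in the original coordinate. The new operators satisfy $\|Nf\|=\|N'f\|$. Property (b) is unchanged, and the constants in (a) and (c) change by at most $\sum\|M_i\|$, which is as small as we wish.

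\emph{The case $p<2$.} Put $u_j=e_j$ and $a_j=\langle f,|e_j|^{p-1}\sgn e_j\rangle$ for $j\le n$, so that $\|a\|_2\le\|a\|_p\le\|f\|$. Let $g_j$ be independent standard Gaussian variables. By \cite{FLM} there is $T:\ell_2^n\to\ell_p^M$ with $M\le C(\eta)n$ and $\|a\|_2\le\|Ta\|_p\le(1+\eta)\|a\|_2$. Put
$$Nf=\|g_1\|^{-1}\sum_{j\le n}a_jg_j,\qquad N'f=\sum_{i\le M}(Ta)_ie_i.$$
Then (a) holds. Let $v_i=(v_{ij})_j$ be the rows of $T$. Averaging $\|Ta\|_p^p$ over Gaussian $a$ gives $\sum\|v_i\|_2^p=O(n^{p/2})$, and so $\sum\|v_i\|_2=O(n^{3/2-1/p})$. By Hoeffding's inequality, the measure of
$$H=\Big\{\Big|\sum_jv_{ij}\sgn g_j\Big|\le\|v_i\|_2\log n\ \text{ for all }i\le M\Big\}$$
tends to $1$ as $n\to\infty$. Put $\phi_j=1_H\sgn g_j$. Since $\|g_1\|\le1$ and $\|g_1\|_1=\sqrt{2/\pi}>\frac34$, (b) holds for large $n$. Finally,
$$\Big|\sum_j\langle AN'u_j,\phi_j\rangle\Big|=\Big|\sum_i\Big\langle Ae_i,\sum_jv_{ij}\phi_j\Big\rangle\Big|\le\|A\|\cdot O(n^{3/2-1/p}\log n),$$
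and (c) follows for large $n$ because $\frac32-\frac1p<1$.
\end{proof}

To obtain large constants of complementation we apply these operators successively in $k$ variables.

\begin{proof}[Proof of Theorem~\ref{ex}]
Fix $k\ge1$ and apply Lemma~\ref{gadget} with $\eta=(12k3^k)^{-1}$. Let $N_l$ and $N_l'$ denote $N$ and $N'$ acting in the $l$-th variable on $L_p([0,1]^k)$. Let $\Lambda$ be the $\ell_p$-sum of $k+1$ copies of this space. For $x=(x_0,\dots,x_k)\in\Lambda$ put
$$\mathbf Nx=(0,N_1x_0,\dots,N_kx_{k-1}),\qquad\mathbf N'x=(0,N'_1x_0,\dots,N'_kx_{k-1}).$$
By Fubini's theorem and Minkowski's inequality, $\mathbf N$ and $\mathbf N'$ satisfy (a), and $\|\mathbf Nx\|=\|\mathbf N'x\|$ if $p$ is even. Define $U,U':\Lambda\to\Lambda\oplus_p\Lambda$ by
$$Ux=(\mathbf Nx,\ x-2\mathbf Nx),\qquad U'x=(\mathbf N'x,\ x-2\mathbf Nx),$$
and let $X_k$ and $Y_k$ be their ranges.

The map $(y,z)\mapsto2y+z$ is a left inverse of $U$ of norm at most $3$, and $\|U\|\le4+3\eta$. So $X_k$ is $13$-isomorphic to $L_p$ and $13$-complemented. Also
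$$\big|\|Ux\|-\|U'x\|\big|\le\eta\|x\|\le3\eta\|Ux\|.$$
Thus the Banach--Mazur distance from $X_k$ to $Y_k$ tends to $1$ as $k\to\infty$, and the two spaces are isometric if $p$ is even. Note also that $\|x\|\le4\|U'x\|$.

Let $Q$ be a projection onto $Y_k$. Then $U'$ has a left inverse of norm at most $K=4\|Q\|$. Its last coordinate provides operators $A_l,B_l$ of norm at most $K$ such that
$$x_k=\sum_{l=1}^kA_lN_l'x_{l-1}+B_0x_0+\sum_{l=1}^kB_l(x_l-2N_lx_{l-1})\qquad(x\in\Lambda).$$
Taking $x_l=2^lN_l\cdots N_1x_0$, we obtain
\begin{equation}\label{bez}
2^kN_k\cdots N_1=B_0+\sum_{l=1}^k2^{l-1}A_lN_l'N_{l-1}\cdots N_1.
\end{equation}
For an operator $B$ on $L_p([0,1]^k)$, let $\operatorname{av}(B)$ be the mean of
$$\big\langle B(u_{j_1}\otimes\dots\otimes u_{j_k}),\ \phi_{j_1}\otimes\dots\otimes\phi_{j_k}\big\rangle$$
over all $j_1,\dots,j_k\le n$. By (b), $\operatorname{av}(N_k\cdots N_1)\ge(\frac34)^k$, and clearly $|\operatorname{av}(B_0)|\le K$. Fixing all indices except $j_l$ and using (c), we get
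$$|\operatorname{av}(A_lN_l'N_{l-1}\cdots N_1)|\le\eta K(1+\eta)^{l-1}.$$
So \eqref{bez} gives $(\frac32)^k\le K(1+\eta k3^k)\le2K$. Hence $\|Q\|\ge\frac18(\frac32)^k$.

Let $X$ be the $\ell_p$-sum of all the $X_k$. It lies in an $\ell_p$-sum of copies of $L_p$, which we identify with $L_p$. It is $13$-complemented and isomorphic to $L_p$. Let $Y$ be obtained from $X$ by replacing $X_k$ with $Y_k$ for all $k\ge k_0$. For large $k_0$ the space $Y$ is $(1+\e)$-isomorphic to $X$, and it is isometric to $X$ if $p$ is even. A projection onto $Y$ would compress to uniformly bounded projections onto the $Y_k$. So $Y$ is not complemented.
\end{proof}

\begin{rem}
The space $Y$ is an uncomplemented copy of $L_p$ in $L_p$. Such copies have long been known; for $p=1$ they are due to Bourgain \cite{B81}. What Theorem~\ref{ex} adds is that they can be almost isometric, or isometric, to a fixed subspace whose constant of complementation does not depend on $p$.
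\end{rem}

\begin{rem}
The proof of Theorem~\ref{main} uses ultraproducts and gives no explicit dependence of $\e$ on $\delta$ and $p$. For $p\ne2$, let $K_p$ be the supremum of the numbers $K$ such that all sufficiently close copies of every $K$-complemented subspace of $L_p$ are complemented. Corollary~\ref{stab} and Theorem~\ref{ex} show that $1<K_p\le13$. We do not know the value of $K_p$.
\end{rem}

\end{document}
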